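# A Rice theorem for the limit set dynamics of cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lena and Margara observed that Rice's theorem fails for the dynamics of a cellular automaton on its limit set. They proved undecidability for those nonempty properties that imply stability or uniqueness of the subshift attractor. We show that the failure is only a matter of scale: every nontrivial property of limit set dynamics that is invariant under conjugacy after grouping cells and time steps is undecidable. This already holds for non-surjective automata on any fixed alphabet, and neither kind of grouping can be omitted. The oracles that decide some such property are exactly those of PA degree. We also prove a version with no conjugacy invariance, which contains both theorems of Di Lena and Margara.

## 1. Introduction

A *cellular automaton* (CA) on a finite alphabet $A\subset\mathbb N$, $|A|\ge2$, is a continuous map $F:A^{\mathbb Z}\to A^{\mathbb Z}$ commuting with the shift $\sigma$. Algorithms receive its local rule. Its *limit set* is $\Omega_F=\bigcap_nF^n(A^{\mathbb Z})$. It is *stable* if $\Omega_F=F^n(A^{\mathbb Z})$ for some $n$, and *nilpotent* if some $F^n$ is constant. An *attractor* is a set $Y=\bigcap_nF^n(U)$, where $U$ is nonempty and clopen and $F(U)\subseteq U$. It is a *subshift attractor* if $\sigma(Y)=Y$.

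We use two equivalence relations on CA.

- $F\equiv G$ if $\Omega_F=\Omega_G$ and $F,G$ agree on this set.
- $F\approx G$ if there are $m\ge1$ and a homeomorphism $\varphi:\Omega_F\to\Omega_G$ with $\varphi F^m=G^m\varphi$ and $\varphi\sigma^m=\sigma^m\varphi$.

Thus $F\approx G$ says that the limit systems are conjugate by a block code after the $m\times m$ grouping of Mazoyer and Rapaport [MR]. Following [DM09], a *property of limit set dynamics* is a set of CA closed under $\equiv$. We call a set of CA closed under $\approx$ a *virtual property*.

### Previous results

Kari [K94] proved that all nontrivial properties of the set $\Omega_F$ are undecidable. Guillon and Richard [GR] proved the same on a fixed alphabet, with surjectivity as the only exception. These theorems do not concern the action of $F$ on $\Omega_F$.

That action does have nontrivial decidable properties, such as having a fixed point. The best general result about it that I know is due to Di Lena and Margara [DM09, DM10]:

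> A nonempty property of limit set dynamics is undecidable if all its members are stable, or if all its members have a unique subshift attractor.

The alphabet is unrestricted in this statement. Later work treats particular problems, such as attractor classifications [DM12] and conjugacy [JK], or other kinds of limit sets [D11, D21]. For two-dimensional tilings there are a Rice theorem for properties invariant under macro-tile simulation [LW] and an Adian–Rabin-type theorem [CV]. Both concern arbitrary tile sets, rather than the limit systems of CA.

### New results

A *program* is a Turing machine started on a blank tape. It either runs forever or halts after $t\ge1$ steps with output $0$ or $1$. An oracle has *PA degree* if it computes a set containing all programs with output $0$ and none with output $1$. No such set is computable.

**Theorem A.**

1. Every nontrivial virtual property is undecidable.
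2. Fix an alphabet $A$. Every decidable virtual property of CA on $A$ holds either for all non-surjective CA on $A$ or for none.
3. An oracle decides some nontrivial virtual property if and only if it has PA degree.

**Theorem B.** Let $P,P'$ be nonempty decidable properties of limit set dynamics. Then there are $F\in P$ and $G\in P'$ such that $F\approx G$, and both are unstable and have at least two subshift attractors. The same holds for CA on a fixed alphabet, provided $P$ and $P'$ each contain a non-surjective CA.

The case $P=P'$ of Theorem B gives both theorems of Di Lena and Margara, and extends them to fixed alphabets. Theorems A and B come from the following construction.

**Theorem C.** Let $F,G$ be non-surjective CA on $A$. From a program $e$ one can compute non-surjective CA $F_e,G_e$ on $A$ such that:

- if $e$ outputs $0$, then $F_e\equiv F$ and $G_e\equiv G$;
- if $e$ outputs $1$, then $F_e\approx G_e$.

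Virtual properties include equicontinuity, sensitivity, injectivity, expansivity, mixing and density of periodic points of $(\Omega_F,F)$, and all conditions on its topological entropy. They are closed under arbitrary Boolean combinations.

For example, "the integer part of the base-2 entropy is even" is a virtual property. Kari's theorem does not apply to it, since it separates the binary identity from the binary shift. The theorems of Di Lena and Margara apply neither to it nor to its complement. Indeed, taking the product with the binary rule $x_{i-1}x_ix_{i+1}$ preserves entropy and yields an unstable CA with at least two subshift attractors.

**Sharpness.** Neither power can be removed from the definition of $\approx$.

- Having a fixed point is decidable, and is preserved by every conjugacy of $(\Omega_F,F)$.
- Having exactly one $F$-periodic uniform configuration is decidable, and is preserved by every conjugacy of $(\Omega_F,F^m,\sigma)$.

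Both properties hold for a constant CA. Both fail for the CA that outputs $0$ if $x_i\ne0\ne x_{i+1}$ and $1$ otherwise, which is non-surjective because its image avoids $010$.

There are low oracles of PA degree [S]. So by Theorem A(3), some nontrivial virtual property does not compute the halting problem. Unlike the theorems of [K94, GR, DM09], Theorem A therefore cannot be proved by reducing nilpotency to the property.

We make no claim about problems whose inputs are promised to be surjective.

### Method and tools

We run $F$ at sites labelled $0$ and $G$ at sites labelled $1$. The labels are supplied by an auxiliary system, the *controller*. If $e$ outputs $0$, all labels eventually become $0$. If $e$ outputs $1$, the controller becomes periodic and has a symmetry that exchanges the two labels and commutes with a power of $\sigma$.

Several ideas are borrowed. Building two automata that become indistinguishable in one case is the strategy of [K94, GR]. Storing extra information by means of words absent from the image comes from [GR]. Pointers towards a head are a standard device, used for instance in [KO].

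We use the following form of Kari's nilpotency theorem.

**Fact 1** [K92]. From a program $j$ one can compute a CA $N=N(j)$ on an alphabet $Q$, of the form $N(x)_i=\nu(x_i,x_{i+1})$, and a state $\bot\in Q$ with $\nu(\bot,\cdot)=\nu(\cdot,\bot)=\bot$, such that $N$ is nilpotent if and only if $j$ halts.

Below, $N$ always denotes a CA of this form.

Limit sets make sense for any continuous self-map $f$ of a compact space $X$, and $\Omega_{f^m}=\Omega_f$. Clearly, for closed $Z\subseteq X$,
$$f(Z)\subseteq Z\ \text{ and }\ f^n(X)\subseteq Z\text{ for some }n\quad\Longrightarrow\quad\Omega_f=\Omega_{f|Z}.\tag{1}$$

## 2. A graph with a hidden symmetry

The idea is that a fixed point together with a cycle of length $2L$ cannot be distinguished from a cycle of length $2L+1$ after passing to a suitable power.

Fix $L,M\ge1$ and put
$$I=\{L,\dots,3L\},\qquad W=4L+2,\qquad J=\sum_{a\in I}x^a .$$
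We define nine *colours*. Each colour $c$ has a *class* $\chi(c)\in\{0,1\}$ and two polynomials $\mathrm{In}_c,\mathrm{Out}_c$. Their coefficients are positive integers at the exponents in $I$, and zero elsewhere. The colour has $\mathrm{In}_c[a]$ distinct *entry tokens* and $\mathrm{Out}_c[a]$ distinct *exit tokens* of length $a$, where $[a]$ denotes the coefficient of $x^a$.

Three colours also have a *loop*, of length $s_c$.

| $c$ | $\chi(c)$ | $s_c$ | $\mathrm{In}_c=\mathrm{Out}_c$ |
|---|---|---|---|
| $*$ | $0$ | $1$ | $2J$ |
| $\alpha$ | $0$ | $2L$ | $WJ-\frac W2(x^L+x^{3L})$ |
| $\beta$ | $1$ | $2L+1$ | $WJ$ |

For each of these colours and each residue modulo $s_c$, exactly $W$ entry tokens have a length with that residue. Number them $1,\dots,W$, and do the same for exit tokens.

A *filling* of length $n$ consists of a colour, one of its entry tokens, $q\ge0$ copies of its loop, and one of its exit tokens, with total length $n$. For a colour without a loop we require $q=0$.

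If $n>6L$, a looped colour $c$ has exactly $s_cW^2$ fillings of length $n$: there are $s_cW$ entry tokens, and each admits $W$ exit tokens. Let $\delta_n$ be the number of fillings of length $n$ with colour $*$ or $\alpha$, minus the number with colour $\beta$. Since $s_*+s_\alpha=s_\beta$, we have $\delta_n=0$ unless $2L\le n\le6L$.

The other six colours cancel this discrepancy. Put
$$\Delta_1=\sum_{2L\le n<4L}\delta_nx^{n-L},\qquad\Delta_2=\sum_{4L\le n\le6L}\delta_nx^{n-3L},\qquad\Delta_3=-\Delta_1-\Delta_2,$$
$$J_1=J+x^L,\qquad J_2=J+x^{3L},\qquad J_3=J.$$
All exponents lie in $I$, and $\sum_iJ_i\Delta_i=\sum_n\delta_nx^n$. Split $\Delta_i=\Delta_i^+-\Delta_i^-$ into its coefficientwise positive and negative parts. For $i=1,2,3$ add two loopless colours with $\mathrm{In}=J_i$:

- one of class $0$, with $\mathrm{Out}=J+\Delta_i^-$;
- one of class $1$, with $\mathrm{Out}=J+\Delta_i^+$.

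Together they contribute $-\sum_iJ_i\Delta_i$ to the discrepancy. Hence
$$\text{for every }n,\text{ the two classes have equally many fillings of length }n.\tag{2}$$

Let $\Gamma=\Gamma(L,M)$ be the directed multigraph on the colours with the following edges.

- Each looped colour $c$ has its loop, labelled by the word $\chi(c)^{s_c}$. The loop at $*$ is the *dead edge*.
- For all $c,c'$, each triple (exit token of $c$, index in $\{1,\dots,M\}$, entry token of $c'$) is an edge from $c$ to $c'$, called a *transition*. If the tokens have lengths $a,b$, the transition has *shape* $(a,b)$ and label $\chi(c)^a\chi(c')^b$.

Assign the shapes $(L,L)$ and $(L,L+1)$ to the loops at $\alpha$ and $\beta$. For $a,b\in I$, the number of edges from $c$ to $c'$ with shape $(a,b)$ is then
$$\mu(c,c',a,b)=M\,\mathrm{Out}_c[a]\,\mathrm{In}_{c'}[b]+\varepsilon\ \ge\ M,\tag{3}$$
where $\varepsilon=1$ for $(\alpha,\alpha,L,L)$ and $(\beta,\beta,L,L+1)$, and $\varepsilon=0$ otherwise. All these edges have label $\chi(c)^a\chi(c')^b$.

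Let $X_\Gamma$ be the set of bi-infinite paths laid out along $\mathbb Z$, each edge occupying as many sites as its label has letters. Recording at each site the edge and the offset within it makes $X_\Gamma$ a subshift. Reading labels gives a map $\lambda:X_\Gamma\to\{0,1\}^{\mathbb Z}$.

**Lemma 2.** There is a homeomorphism $\psi$ of $X_\Gamma$ that commutes with $\sigma^{2L(2L+1)}$ and satisfies $\lambda\psi=1-\lambda$.

*Proof.* In each transition, place a *cut* between its two tokens. The cuts divide $\mathbb Z$ into intervals, which we call *runs*. A point of $X_\Gamma$ is the same thing as a set of cuts, an index at each cut, and an independently chosen filling of each run. The filling of an infinite run has infinitely many loops and lacks one or both tokens. On each run, the label is constantly the class of its colour.

The map $\psi$ keeps the cuts and their indices. On a run of length $n\le6L$, it applies a fixed involution of the fillings of length $n$ that exchanges the classes. Such an involution exists by (2).

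A longer or infinite run has a looped colour $c$. All edge boundaries inside it have the same position $\theta$ modulo $s_c$. Call $(c,\theta)$ its *type*. If the run is $[i,j)$, its entry token has length congruent to $\theta-i$ and its exit token has length congruent to $j-\theta$. Any two tokens with these residues leave room for a positive whole number of loops.

The fillings of this run therefore correspond bijectively to triples
$$(\text{type},\ \text{entry number},\ \text{exit number}),$$
with both numbers in $\{1,\dots,W\}$. For infinite runs, omit the numbers of the missing tokens. Each class has $2L+1$ types. Fix an involution of the types that exchanges the classes, and let $\psi$ apply it while keeping the numbers.

Then $\psi$ is an involution and $\lambda\psi=1-\lambda$. Its output at site $i$ is determined by its input on $[i-20L,i+20L]$ and by $i$ modulo $2L(2L+1)$. So it is continuous and commutes with $\sigma^{2L(2L+1)}$. ∎

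## 3. The controller

Let $C$ be a finite set of *live tiles*, each of width $k$ or $k+1$. Let $\Sigma$ be the subshift of all tilings of $\mathbb Z$ by live tiles and a *dead tile* of width $1$. Write $\dagger$ for the all-dead tiling.

In this section every live tile has a label bit, and the dead tile has label $0$. Giving each site the label of its tile defines $\lambda:\Sigma\to\{0,1\}^{\mathbb Z}$.

**Proposition 3.** From $(e,N,k)$ one can compute such a set $C$ and a block map $K:\Sigma\to\Sigma$. For fixed $(e,N)$, the size of $C$ is bounded by a polynomial in $k$. If $N$ is nilpotent, the following hold.

- **(a)** If $e$ outputs $0$, then $K^n(\Sigma)=\{\dagger\}$ for some $n$.
- **(b)** Suppose $e$ outputs $1$ after $t$ steps and $N^{24kt}$ is not constant. Then for some $n$, the map $K$ acts on $Y=K^n(\Sigma)$ as a permutation of finite order, with $\lambda K=\lambda$ on $Y$. Moreover, there is a label-preserving shift conjugacy from $Y$ to some $X_{\Gamma(L,M)}$.

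Each edge other than the dead edge will be represented by a block of tiles containing a small computer. The computer runs with period exactly $\mu(c,c',a,b)$, so its phases represent the parallel edges. The nilpotent CA $N$ serves as a timer that destroys any region not regularly visited by a computer.

### 3.1. Tiles and faults

A live tile has the following *static* fields, which never change:

- a width, $k$ or $k+1$;
- two flags, *first* and *last*;
- a side, *left* or *right*;
- a *seed letter* $(y^\circ,z^\circ,z^\bullet)\in Q^3$.

Its other fields are:

- a pointer, which is $\to$, $\leftarrow$ or a head state;
- work symbols;
- timer symbols $y,z\in Q$;
- the label bit;
- one of the nine colours, if the tile is last.

Two adjacent live tiles are *linked* if the left one is not last and the right one is not first. Writing $\mathsf H$ for any head state, call a live tile *faulty* if any of the following holds.

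- It is not first and has no link to the left, or it is not last and has no link to the right.
- It is first with pointer $\leftarrow$, or last with pointer $\to$.
- It belongs to a linked pair whose pointers are not among $(\to,\to)$, $(\to,\mathsf H)$, $(\mathsf H,\leftarrow)$, $(\leftarrow,\leftarrow)$.
- It has $y=\bot$, or it carries a head in the special state *reject*.

The map $K$ replaces each faulty tile by dead tiles. Dead tiles stay dead.

A *block* is a finite sequence of consecutively linked live tiles, numbered $1,\dots,\ell$, from a first tile to a last tile, with pointers $\to\cdots\to\mathsf H\leftarrow\cdots\leftarrow$. We describe the remaining rules inside a block. They involve only a tile and its two neighbouring tiles, and they are applied at every non-faulty tile. Heads are never created, and they move by at most one tile per step.

### 3.2. Colours, labels and the head

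The *right colour* $c'$ of a block is the colour of its last tile. It is replaced by $*$ if the next tile is dead, and is otherwise unchanged. The *left colour* $c$ is the colour of the preceding tile if that is a live last tile, and $*$ otherwise.

At each step, the first tile takes the label $\chi(c)$. The last tile, if different from the first, takes $\chi(c')$. Every other left tile copies the label of its left neighbour, and every other right tile copies that of its right neighbour.

The head moves in *rounds*. If a round starts at time $0$, then:

- at times $s=0,\dots,\ell-1$, the head faces left on tile $\ell-s$;
- at times $s=\ell,\dots,2\ell-1$, it faces right on tile $s-\ell+1$.

The next round starts at time $2\ell$. In a *slow* round, the head waits one extra step on the last tile, and the next round starts at time $2\ell+1$. Waiting states exist only on last tiles. The pointers are updated to follow the head.

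When it starts a round, the head retains only a stage number. In one round, using finite memory, it can initialise the work tracks, apply a radius-one rule to a track, and decrement a counter and test it for zero. Its computation does not read the timer symbols or the labels.

### 3.3. The timer

Call a tile *visited* when it carries a left-facing head. All tiles update their timer symbols at every step, using the first applicable case:
$$y_i\leftarrow\begin{cases}y_i^\circ&i\text{ is visited},\\ z_i&i\text{ is last},\\ \nu(y_i,y_{i+1})&\text{otherwise},\end{cases}\qquad z_i\leftarrow\begin{cases}z_i^\circ&i\text{ is visited},\\ z_i^\bullet&i\text{ is first or }i-1\text{ is visited},\\ z_{i-1}&\text{otherwise}.\end{cases}$$

Disregard faults for the moment. Consider a round starting at time $0$, of duration $T\in\{2\ell,2\ell+1\}$. Tile $i$ is visited at time $\ell-i$, and next at time $T+\ell-i$.

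The symbols $z_i^\circ,z_i^\bullet$ appear on tile $i$ at times $\ell-i+1$ and $\ell-i+2$. They then travel right undisturbed and reach tile $\ell$ at times $2(\ell-i)+1$ and $2(\ell-i)+2$. So at times $1,\dots,T$, the symbol $y_\ell$ runs through the first $T$ terms of
$$y_\ell^\circ,\ z_\ell^\circ,\ z_\ell^\bullet,\ z_{\ell-1}^\circ,\ z_{\ell-1}^\bullet,\ \dots,\ z_1^\circ,\ z_1^\bullet.$$

Call these terms $R(\ell,1),\dots,R(\ell,2\ell+1)$. For $i<\ell$, define $R(i,s)$ on $\ell-i<s\le3\ell-i+1$ by
$$R(i,\ell-i+1)=y_i^\circ,\qquad R(i,s+1)=\nu\big(R(i,s),R(i+1,s)\big).$$
The array $R$ depends only on the *seed* of the block, that is, its word of seed letters. By induction, $y_i=R(i,s)$ at every time $s$ with $\ell-i<s\le T+\ell-i$. Also, every $z_i$ equals $z_1^\bullet$ at time $T$.

Call the seed *good* if $\bot$ does not occur in $R$. We have three facts.

- **(T1)** After a complete round, the timer symbols depend only on the seed and on whether the round was slow.
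- **(T2)** If the seed is good, no $y_i$ equals $\bot$ from the end of the first complete round onwards.
- **(T3)** If $N^{4\ell}$ is not constant, there is a good seed of length $\ell$.

The first two follow from the description above. For (T3), take $x$ with $N^{4\ell}(x)_1\ne\bot$. Since $\bot$ spreads, $N^s(x)_i\ne\bot$ for $1\le i\le\ell$ and $s\le3\ell$. The seed freely specifies the boundary values of $R$, so we can choose it to give $R(i,s)=N^s(x)_i$.

### 3.4. The computation

Suppose $e$ outputs $1$ after $t$ steps. With a constant $\kappa\ge1$ to be fixed below, put
$$h=kt,\qquad L=kh,\qquad M=2^{6h(\kappa+4)}.$$
For $a,b\in I$, let $u(a,b)$ be the following word of static fields of a block.

- It begins with $\lfloor a/k\rfloor$ left tiles, of which exactly the first $(a\bmod k)$ have width $k+1$.
- It continues with $\lfloor b/k\rfloor$ right tiles, of which exactly the first $(b\bmod k)$ have width $k+1$.
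- Its seed is the lexicographically least good seed of this length. If there is none, $u(a,b)$ is undefined.

The widths can be chosen this way because $\lfloor a/k\rfloor,\lfloor b/k\rfloor\ge h\ge k$. The two parts occupy $a$ and $b$ sites, and the number $\ell$ of tiles satisfies $2h\le\ell\le6h$. Under the hypothesis of Proposition 3(b), all the words $u(a,b)$ are defined, by (T3).

We use a deterministic Turing machine $\mathcal B$ confined to $\ell$ tape cells. Its input is the static word of a block and two colours $c,c'$. It accepts exactly when

1. $k\le\ell$;
2. $e$ outputs $1$ within $\ell$ steps;
3. the static word is some $u(a,b)$.

Acceptance does not depend on $c,c'$. Every $u(a,b)$ is accepted, since its length is at least $2kt$.

On accepting, $\mathcal B$ writes on two tracks the integers $p\ge1$ and $1\le r\le2\ell$ determined by
$$2\ell\,(2^{\kappa\ell}+2+p)+(2\ell+1)\,r=\mu(c,c',a,b).\tag{4}$$
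To see that they exist, choose $r\equiv\mu\pmod{2\ell}$. The resulting integer $p$ is positive because, by (3),
$$\mu\ge M\ge2^{(\kappa+4)\ell}\ge2\ell\,(2^{\kappa\ell}+2\ell+4).$$

We now check the resources and choose $\kappa$. The machine first writes $k$ in unary, rejecting if it does not fit. This takes $O(k)$ states, and nothing else in $\mathcal B$ depends on $k$. The tables of $e$ and $\nu$ are part of its finite control.

- Simulating $e$ for $\ell$ steps takes linear space and polynomial time.
- There are $|Q|^{3\ell}$ seeds, and each is tested in linear space and polynomial time.
- Once conditions 1 and 2 hold, $L\le\ell^3$. The token counts of Section 2 are computed by nested counting loops, in logarithmic space and polynomial time.
- The numbers in (4) have $O(\kappa\ell)$ bits, since $6h\le3\ell$.

Thus, with a tape alphabet depending on $e,N,\kappa$, the machine fits in $\ell$ cells and halts within $(\kappa+\ell)^\gamma|Q|^{3\ell}$ steps, where $\gamma$ is an absolute constant. Choose $\kappa$ with $(\kappa+1)^\gamma|Q|^3\le2^\kappa$. Since $\kappa+\ell\le(\kappa+1)^\ell$, the machine always halts within $2^{\kappa\ell}$ steps.

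Regard a step of $\mathcal B$ as a radius-one rule on a work track. This rule fixes halted configurations and is extended arbitrarily to malformed ones. The head repeats the following *cycle* of stages.

1. In one round, read $c,c'$ and overwrite all work tracks. Write the initial configuration of $\mathcal B$, and set a counter with $\kappa$ bits per tile to zero.
2. In each round, perform one step of $\mathcal B$ and decrement the counter. Stop when the result is zero.
3. In one round, check that $\mathcal B$ has accepted. If not, enter the state *reject*.
4. In each round, decrement $p$. Stop when the result is zero.
5. In each round, decrement $r$. Stop when the result is zero. Exactly these rounds are slow.

All decrements are modulo the capacity of the track. So from any initial contents, unless a fault occurs, the head starts stage 1 within a time bounded in terms of $\ell$. In a cycle started at stage 1, stage 2 lasts exactly $2^{\kappa\ell}$ rounds. By (4), an accepting cycle lasts exactly $\mu(c,c',a,b)$ steps.

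This defines $C$ and $K$ effectively. A tile holds a bounded number of states of $\mathcal B$, together with data from a set whose size is independent of $k$. Hence $|C|$ is polynomially bounded in $k$.

### 3.5. Proof of Proposition 3

Let $N^\tau$ be constant and put $B=6\tau+3$. Fix any initial tiling. A *zone* is a maximal sequence, possibly infinite, of consecutively linked live tiles in it. If a tile of a zone is dead at some time, its neighbours in the zone are dead one step later. All time bounds below are independent of the initial tiling.

*Step 1: only short blocks survive.* Suppose a tile is alive at time $B+\tau+1$. Then all tiles of its zone within distance $B$, counted in tiles, are alive at time $\tau+1$. So they are non-faulty at times $0,\dots,\tau$.

Suppose the zone has at least $B$ tiles, and take $B$ consecutive ones including the given tile. By the pointer constraints, they contain at most one head at time $0$. Hence they contain $3\tau+1$ consecutive tiles without a head. The middle $\tau+1$ of these carry no head up to time $\tau$, and all but possibly the rightmost of them update $y$ by the rule $\nu$. At time $\tau$ the leftmost of these middle tiles therefore has $y=\bot$, a contradiction.

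So the zone has fewer than $B$ tiles, all non-faulty at time $0$. It is therefore a block.

*Step 2: deaths stop after bounded time.* Consider a block with fewer than $B$ tiles. Within bounded time it either has a fault or completes a cycle started at stage 1. In the first case it disappears within $B$ further steps. In the second case its static word is some $u(a,b)$. It then never has a fault: the pointers remain well formed, $\mathcal B$ always accepts, and (T2) applies.

Thus, after bounded time, every live tile belongs to a block with static word $u(a,b)$ that lives forever. If $e$ outputs $0$, then $\mathcal B$ accepts nothing, which proves (a). From now on assume the hypotheses of (b).

*Step 3: the surviving blocks become periodic.* One step later, all left and right colours are constant in time, and every block followed by a dead tile has right colour $*$. After $B$ more steps, a block with static word $u(a,b)$ and colours $c,c'$ permanently carries the site labels $\chi(c)^a\chi(c')^b$.

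Now let the block run through one more complete cycle. Stage 1 erases its earlier work symbols, and (T1) applies to its timer. So its state at the end of this cycle depends only on $(c,c',a,b)$. It returns to this state every $\mu(c,c',a,b)$ steps. This is the least period, since stage 1 starts only once per cycle.

Call this periodic orbit of block states $O(c,c',a,b)$. It exists for all colours $c,c'$ and all $a,b\in I$. Indeed, run a block with static word $u(a,b)$ and these colours from stage 1, disregarding timer faults. By (T2), the orbit it reaches has no faults.

Let $Y$ be the set of tilings by dead tiles and blocks such that:

- every block followed by a dead tile has right colour $*$;
- every block lies in some $O(c,c',a,b)$, where $c,c'$ are its left and right colours.

We have shown that $K^n(\Sigma)\subseteq Y$ for some $n$. On $Y$, the map $K$ advances each block along its orbit. It therefore preserves labels and is a permutation of finite order. In particular, $K^n(\Sigma)=Y$.

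*Step 4: identification with $X_\Gamma$.* By (3), we can choose a bijection from each $O(c,c',a,b)$ to the set of edges of $\Gamma(L,M)$ from $c$ to $c'$ with shape $(a,b)$. Replace each block by the corresponding edge, and each dead tile by the dead edge. The conventions for left and right colours say exactly that consecutive edges form a path. This gives a label-preserving bijective block map $Y\to X_\Gamma$. ∎

## 4. Coding in a fixed alphabet

Call two letters of $A$ by the names $0$ and $1$. Let $w$ be a nonempty word over $A$, and let $X_w$ be the subshift avoiding $w$. The number of words of length $n$ avoiding $w$ is at most
$$|A|^{|w|}\big(|A|^{|w|}-1\big)^{n/|w|}=O\big(|A|^{(1-\eta)n}\big)$$
for some $\eta>0$. Fix $g>|w|$ with $1/g<\eta$.

For $\epsilon\in\{0,1\}$, a *code word* of length $k+\epsilon$ is a word of that length of the form
$$0^g\,1\,\epsilon\,1\,w\,1\,v\,1,\qquad\text{where }v\text{ avoids }0^g.$$
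A code word contains $0^g$ only as a prefix, ends in $1$, and announces its length by $\epsilon$. Hence distinct occurrences of code words in a configuration never overlap.

Putting a $1$ in every $g$-th position of $v$ shows that, for large $k$, the number of code words of each length is at least a positive constant times $|A|^{(1-1/g)k}$.

Call $k$ *sufficient* for a tile set $C$ if $k\ge|w|$ and there is a length-preserving injection from the pairs
$$(\text{live tile},\ \text{word avoiding }w\text{ whose length is the width of the tile})$$
into the code words. Sufficiency is decidable. By the two counts above, all large $k$ are sufficient when $|C|$ grows at most polynomially in $k$.

Fix such an injection, and define two block maps.

- $\mathrm{Enc}:\Sigma\times X_w\to A^{\mathbb Z}$ takes $(\xi,x)$ and replaces the part of $x$ under each live tile of $\xi$ by the assigned code word. It keeps $x$ on dead sites.
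- $\mathrm{Dec}:A^{\mathbb Z}\to\Sigma\times A^{\mathbb Z}$ decodes every occurrence of an assigned code word. It declares all other sites dead and keeps their letters.

An unintended code word in $\mathrm{Enc}(\xi,x)$ would be disjoint from the intended ones, and so would occur in $x$. This is impossible, because it contains $w$. Thus
$$\mathrm{Dec}\circ\mathrm{Enc}=\mathrm{id},\qquad\mathrm{Enc}(\dagger,x)=x.$$

**Lemma 4.** Let $H:\Sigma\times A^{\mathbb Z}\to\Sigma\times X_w$ be a block map. Then $\widehat H=\mathrm{Enc}\circ H\circ\mathrm{Dec}$ is a non-surjective CA on $A$, and $\mathrm{Dec}\circ\widehat H=H\circ\mathrm{Dec}$. Moreover, $\mathrm{Enc}$ conjugates $(\Omega_H,H,\sigma)$ to $(\Omega_{\widehat H},\widehat H,\sigma)$.

*Proof.* The identity follows from $\mathrm{Dec}\circ\mathrm{Enc}=\mathrm{id}$. For the same reason, $\mathrm{Enc}$ conjugates $H$ on $\Sigma\times X_w$ to $\widehat H$ on $\mathrm{Enc}(\Sigma\times X_w)$. These sets contain the images of $H$ and $\widehat H$, so (1) gives the claim about limit sets.

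The periodic configuration $\cdots w1w1\cdots$ contains $w$ but no code word. It is therefore outside the image of $\mathrm{Enc}$, and $\widehat H$ is not surjective. ∎

## 5. Proof of Theorem C

Choose words $w_F$ and $w_G$ that do not occur in $F(A^{\mathbb Z})$ and $G(A^{\mathbb Z})$ respectively. Put $w=(w_Fw_G)^3$. Let $k(e,N)$ be the least $k$ that is sufficient for the tile set produced by Proposition 3 from $(e,N,k)$. This is a total computable function.

**Choice of the timer.** By Kleene's recursion theorem with parameters, we can compute from $e$ a program $j$ that does the following:

> Compute $N=N(j)$ and $k=k(e,N)$. Run $e$. If it halts after $t$ steps, test whether $N^{24kt}$ is constant. If so, loop forever. Otherwise halt.

Suppose $e$ halts after $t$ steps. If $N^{24kt}$ were constant, then $N$ would be nilpotent although $j$ does not halt, contradicting Fact 1. So $N^{24kt}$ is not constant. Therefore $j$ halts, and $N$ is nilpotent.

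Let $K$ be the controller for $(e,N,k)$. It is computable from $e$, and the hypotheses on $N$ in Proposition 3 hold whenever $e$ halts.

**The two automata.** For $\omega\in\{0,1\}^{\mathbb Z}$ define
$$S_\omega(x)_i=\begin{cases}F(x)_i&\text{if }\omega_i=0,\\ G(x)_i&\text{if }\omega_i=1.\end{cases}$$
On $\Sigma\times A^{\mathbb Z}$ put
$$H(\xi,x)=\big(K\xi,\ S_{\lambda(\xi)}(x)\big),\qquad H'(\xi,x)=\big(K\xi,\ S_{1-\lambda(\xi)}(x)\big).$$

Every maximal interval of $1$s in $\lambda(\xi)$ has length at least $k\ge|w|$. So the label changes at most twice in any window of length $|w|$. If $w$ occurred in the second component of an image, one of its three copies of $w_Fw_G$ would lie under a constant label. That copy would occur in $F(x)$ or in $G(x)$, which is impossible.

Thus $H$ and $H'$ map into $\Sigma\times X_w$, and Lemma 4 applies. Set
$$F_e=\widehat H,\qquad G_e=\widehat{H'}.$$

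**If $e$ outputs $0$.** By Proposition 3(a) and (1), the limit sets can be computed on $\{\dagger\}\times A^{\mathbb Z}$. There $H$ acts as $F$ and $H'$ acts as $G$. Since $\mathrm{Enc}(\dagger,x)=x$, Lemma 4 gives $F_e\equiv F$ and $G_e\equiv G$.

**If $e$ outputs $1$.** By Proposition 3(b) and (1), the limit sets can be computed on $Y\times A^{\mathbb Z}$. Transport the map $\psi$ of Lemma 2 to $Y$. Choose $m\geq 1$ divisible by $2L(2L+1)$ and by the order of $K|_Y$. Since $\lambda K=\lambda$ on $Y$, for $\xi\in Y$ we have
$$H^m(\xi,x)=\big(\xi,\ S_{\lambda(\xi)}^m(x)\big),\qquad H'^m(\xi,x)=\big(\xi,\ S_{1-\lambda(\xi)}^m(x)\big).$$

Because $1-\lambda(\psi\xi)=\lambda(\xi)$, the homeomorphism $\psi\times\mathrm{id}$ conjugates $H^m$ to $H'^m$ on $Y\times A^{\mathbb Z}$. It therefore maps $\Omega_H$ onto $\Omega_{H'}$, and it commutes with $\sigma^m$. Lemma 4 gives $F_e\approx G_e$. ∎

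## 6. Proof of Theorem A

Any two CA are $\equiv$-equivalent to non-surjective CA on a common alphabet. To see this, take an alphabet strictly containing both alphabets, and precompose each CA with a letter-to-letter retraction onto its own alphabet.

So in the situation of part 1 or part 2, a counterexample $P$ would give non-surjective CA $F\in P$ and $G\notin P$ on one alphabet. By Theorem C, the set
$$\{e: F_e\in P\text{ and }G_e\notin P\}$$
contains every program with output $0$ and none with output $1$. Hence any oracle deciding $P$ has PA degree. This proves parts 1 and 2, and one direction of part 3.

For the converse, we first show that $\approx$ is computably enumerable. Let $F,G$ be CA on $A,A'$. By the Curtis–Hedlund–Lyndon theorem applied to $\sigma^m$, a witness for $F\approx G$ and its inverse extend to continuous maps
$$\Phi:A^{\mathbb Z}\to A'^{\mathbb Z},\qquad\Psi:A'^{\mathbb Z}\to A^{\mathbb Z}$$
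that commute with $\sigma^m$ and are given by finite tables. Thus $F\approx G$ if and only if there are $m$ and such tables with
$$\Phi F^m=G^m\Phi,\quad\Psi\Phi=\mathrm{id}\quad\text{on }\Omega_F,$$
$$\Psi G^m=F^m\Psi,\quad\Phi\Psi=\mathrm{id}\quad\text{on }\Omega_G.$$
Here the first identity gives $G^m(\Phi\Omega_F)=\Phi\Omega_F$, which forces $\Phi\Omega_F\subseteq\Omega_G$. Likewise $\Psi\Omega_G\subseteq\Omega_F$.

By compactness, an identity between such maps holds on $\Omega_F$ if and only if it holds on $F^n(A^{\mathbb Z})$ for some $n$. For each $n$ this is a finite check. So $\approx$ is computably enumerable.

Consequently, the virtual properties that contain a given constant CA and omit the binary identity form a $\Pi^0_1$ class of sets. The class is nonempty, since it contains the $\approx$-class of the constant CA. Every oracle of PA degree computes a member of every nonempty $\Pi^0_1$ class of subsets of $\mathbb N$ (Scott's basis theorem; see [S]). This proves part 3. ∎

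## 7. Proof of Theorem B

Di Lena and Margara [DM09] asked whether a stable CA can have two subshift attractors. We need the answer, and include a short proof without claiming priority.

**Lemma 5.** A stable CA has exactly one subshift attractor.

*Proof.* The limit set $\Omega$ of a stable CA $F$ is a factor of a full shift, hence a mixing sofic shift. Such a shift has a unique measure of maximal entropy $\rho$, and $\rho$ has full support [W].

Since $F:\Omega\to\Omega$ is onto, $\rho$ is the image under $F$ of some $\sigma$-invariant measure on $\Omega$. Factor maps do not increase entropy, so that measure is $\rho$ itself. Thus $F$ preserves $\rho$.

Let $Y=\bigcap_nF^n(U)$ be a subshift attractor, and put $V=U\cap\Omega\supseteq Y$. The sets $V\subseteq F^{-1}(V)\cap\Omega$ are clopen in $\Omega$ and have the same measure, so they are equal. Hence $F(V)=V$, which gives $Y=V$. So $Y$ is a nonempty clopen $\sigma$-invariant subset of the mixing shift $\Omega$. Therefore $Y=\Omega$. ∎

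*Proof of Theorem B.* By enlarging alphabets as in Section 6, it suffices to treat a fixed alphabet $A$.

Apply Theorem C to a non-surjective member of $P$ and a non-surjective member of $P'$. The set $\{e:F_e\in P,\ G_e\in P'\}$ is decidable and contains every program with output $0$. So it also contains a program with output $1$. This gives non-surjective CA, which we rename $F$ and $G$, with
$$F\in P,\qquad G\in P',\qquad F\approx G.$$

To add a second attractor, we encode the product construction of [DM09] in $A$. Let $w$ be a word absent from the images of both $F$ and $G$. Given $N$, take $C=Q\setminus\{\bot\}$, with all tiles of a sufficient width $k$. Define $K_N$ as follows.

- A live tile $q$ with a live left neighbour and a live right neighbour $q'$ becomes $\nu(q,q')$, provided this is not $\bot$.
- Every other live tile dies.
- Dead tiles stay dead.

Put $F_N=\widehat{K_N\times F}$ and $G_N=\widehat{K_N\times G}$. By Lemma 4, $F_N\approx G_N$.

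If $N$ is nilpotent, then $\Omega_{K_N}=\{\dagger\}$. In that case $F_N\equiv F$ and $G_N\equiv G$, so $F_N\in P$ and $G_N\in P'$. These two membership conditions are decidable, while nilpotency is not. Hence they also hold for some non-nilpotent $N$. Fix such an $N$.

Since $\bot$ spreads, compactness gives a configuration whose $N$-orbit never contains $\bot$. Hence $\Omega_{K_N}\ne\{\dagger\}$, and
$$\Omega_F=\mathrm{Enc}\big(\{\dagger\}\times\Omega_F\big)\subsetneq\mathrm{Enc}\big(\Omega_{K_N}\times\Omega_F\big)=\Omega_{F_N}.$$

Let $U$ be the set of $x\in A^{\mathbb Z}$ such that site $0$ is dead in $\mathrm{Dec}(x)$. It is clopen, and it is $F_N$-invariant by Lemma 4. Death spreads in both directions, so every point of $\bigcap_nF_N^n(U)$ is a point of $\Omega_{F_N}$ whose decoded tiling is $\dagger$. Thus $\bigcap_nF_N^n(U)\subseteq\Omega_F$. The reverse inclusion holds because $F_N(\Omega_F)=\Omega_F\subseteq U$.

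So $\Omega_F$ and $\Omega_{F_N}$ are distinct subshift attractors of $F_N$. The same argument applies to $G_N$. By Lemma 5, both automata are unstable. ∎
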